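\documentclass[a4paper,oneside,10pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{mainresult}{Main result}
\newtheorem*{cone*}{Cone covering property}
\theoremstyle{definition}
\newtheorem*{def*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\,\textup{d}}
\newcommand{\Aa}{\mathscr{A}}
\newcommand{\Mm}{\mathscr{M}}
\newcommand{\ran}{\textsf{R}}

\title[Interpolation of vector-valued tent spaces]{A short proof of complex interpolation for vector-valued tent spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kemppainen's theorem that the vector-valued tent spaces $T^p(X)$, $1\le p\le\infty$, form a complex interpolation scale. Both inclusions are obtained by multiplying with powers of one scalar weight. The argument uses no duality, atomic decomposition or reiteration, and it works for every Banach space $X$. We also recover the interpolation and the functional calculus of the associated Hardy spaces.
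\end{abstract}

\maketitle

\section{Introduction}

Tent spaces go back to Coifman, Meyer and Stein \cite{CMS}. Their analogues $T^p(X)$ for functions with values in a Banach space $X$ are due to Hyt\"onen, van Neerven and Portal \cite{HNP}, who built on \cite{HTV} to interpolate them when $1<p<\infty$ and $X$ has UMD. Kemppainen \cite{Kem16} reached the endpoints on doubling spaces with the \emph{cone covering property}. He identified $[T^1(X),T^r(X)]_\theta$ for $X$ of type $r$ \cite[Theorem 6]{Kem16}, and the whole scale for $X$ with UMD \cite[Corollary 7]{Kem16}.

His proof of the whole scale, the only one we know of, treats three ranges of exponents separately. The range near $p=1$ uses type. The reflexive range uses Stein's inequality and adjacent dyadic systems. The range near $p=\infty$ uses the duality of $T^1(X)$ and $T^\infty(X^*)$, which depends on an atomic decomposition. The ranges are then joined by reiteration and its converse.

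The purpose of this note is to replace these steps by one elementary argument. It proves both of Kemppainen's statements, with no hypothesis on $X$ (Theorem \ref{interpolation}).

\begin{mainresult}
On a complete doubling metric measure space with the cone covering property, the spaces $T^p(X)$, $1\le p\le\infty$, form a complex interpolation scale for every Banach space $X$.
\end{mainresult}

To an element $u$ of $T^p(X)$ we attach the weight
\[
w(y,t)=\inf_{B(y,t)}\Mm(\Aa u),
\]
where $\Aa u$ is the conical square function and $\Mm$ is the maximal operator. Multiplication by $w^{p/q-1}$ moves $u$ into $T^q(X)$, which gives one inclusion. Multiplication by $w^{p-p/q}$ maps $T^q(X)$ into $T^1(X)$, where the three lines theorem gives the other. The remaining tools are the ideal property of $\gamma$-norms, the maximal theorem and the basic covering lemma. The proof is in Section \ref{tent}, and the routine facts about the spaces are checked in the Appendix.

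Weights built from averages of $\Aa u$ were used by Cohn and Verbitsky \cite{CV} to factorize and interpolate scalar tent spaces; see also Huang \cite{Hua}. Those arguments rely on Fubini's theorem and on Calder\'on products of lattices, neither of which applies to $T^p(X)$. Cutting $u$ along tents over level sets is an idea from \cite{CMS}, and our Lemma \ref{truncation} is a variant of \cite[Lemma 2]{Kem16}. For arbitrary $X$, Lerner, Lorist and Ombrosi \cite{LLO} compare $\Aa$ with a Carleson functional of larger aperture. Our argument keeps the aperture fixed. What we add is that the bound of Lemma \ref{truncation} can be summed by the triangle inequality alone, and that the same weight gives the reverse inclusion, up to and including $T^\infty(X)$.

Section \ref{hardy} is a supplement and is not used in the proof of Main result 1. It recovers the second main result of \cite{Kem16} and removes its geometric hypothesis (Proposition \ref{umd} and Theorem \ref{hardythm}).

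\begin{mainresult}
If $X$ has UMD, then the cone covering property is not needed in Main result 1. Nor is it needed for the interpolation of the Hardy spaces $H^p_L(X)$, $1\le p<\infty$, or for the $H^\infty$-functional calculus of $L$ on them.
\end{mainresult}

We do not revisit the atomic decomposition of $H^1_L(X)$ given in \cite{Kem16}.

\section{Preliminaries}

\subsection*{Notation}
Throughout, $X$ is a complex Banach space and $(M,d,\mu)$ is a complete doubling metric measure space. Thus balls have finite positive measure, and $\mu(\alpha B)\lesssim\alpha^n\mu(B)$ for $\alpha\ge1$. Closed bounded sets are then compact, and the uncentred maximal operator $\Mm f(x)=\sup_{B\ni x}\fint_B|f|\D\mu$ is bounded on $L^p(M)$ for $p>1$. Balls are open, $r_B$ is the radius of $B$, and $V(y,t)=\mu(B(y,t))$. We put
\[
M^+=M\times(0,\infty),\qquad H=L^2\Big(M^+,\frac{\textup{d}\mu(y)\D t}{tV(y,t)}\Big).
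\]
The letter $K$ always denotes a compact subset of $M^+$. We fix compact sets $K_j$ increasing to $M^+$ such that every $K$ lies in some $K_j$.

\subsection*{$\gamma$-radonifying operators}
The Banach space $\gamma=\gamma(H,X)$ is the closure of the finite rank operators $H\otimes X$ in the norm
\[
\|u\|_\gamma=\sup\Big(\E\Big\|\sum_k\gamma_k\,uh_k\Big\|^2\Big)^{1/2}.
\]
Here $(h_k)$ runs over finite orthonormal systems and the $\gamma_k$ are independent standard Gaussians. For $m\in L^\infty(M^+)$ we write $mu$ for the operator $h\mapsto u(mh)$. If $u$ is a function, this is the pointwise product.

The ideal property \cite[Theorem 9.1.10]{HNVW} gives $\|mu\|_\gamma\le\|m\|_\infty\|u\|_\gamma$. Hence, for finite sums,
\begin{equation}\label{ideal}
|m|\le\sum_j|m_j|\quad\Longrightarrow\quad\|mu\|_\gamma\le\sum_j\|m_ju\|_\gamma ,
\end{equation}
because $m=\sum_jm_j'm_j$ with $|m_j'|\le1$. Moreover,
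\begin{equation}\label{conv}
m_j\to m\ \text{boundedly and pointwise}\quad\Longrightarrow\quad m_ju\to mu\ \text{in }\gamma .
\end{equation}
This is clear for $u$ of finite rank and follows in general by density.

\subsection*{Complex interpolation}
Let $(Y_0,Y_1)$ be a Banach couple and $S=\{0<\operatorname{Re}\zeta<1\}$. Call $\Upsilon:\overline S\to Y_0+Y_1$ \emph{admissible} if it is bounded, continuous, analytic in $S$, and bounded and continuous into $Y_j$ on the line $\operatorname{Re}\zeta=j$, for $j=0,1$. The norm of $y$ in $[Y_0,Y_1]_\theta$, $0<\theta<1$, is the infimum of
\[
\|\Upsilon\|=\max_{j=0,1}\sup_{s\in\mathbb R}\|\Upsilon(j+is)\|_{Y_j}
\]
over admissible $\Upsilon$ with $\Upsilon(\theta)=y$. The intersection $Y_0\cap Y_1$ is dense in $[Y_0,Y_1]_\theta$, and on it the norm is at most $\|y\|_{Y_0}^{1-\theta}\|y\|_{Y_1}^\theta$; see \cite[Chapter 4]{BL}.

\section{Tent spaces}\label{tent}

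\subsection*{Definition and basic properties}
Cones, truncated cones and tents are the sets
\[
\Gamma(x)=\{(y,t):d(x,y)<t\},\quad\Gamma^r(x)=\Gamma(x)\cap\{t<r\},\quad T(E)=\{(y,t):B(y,t)\subset E\}.
\]
For a linear operator $u:L^2_c(M^+)\to X$ on the compactly supported $L^2$-functions, let
\[
\Aa u(x)=\|1_{\Gamma(x)}u\|_\gamma,\qquad\Aa^ru(x)=\|1_{\Gamma^r(x)}u\|_\gamma .
\]

\begin{def*}[\cite{Kem16}]
For $1\le p<\infty$, an operator $u$ belongs to $T^p(X)$ if $x\mapsto1_{\Gamma(x)}u$ is strongly measurable into $\gamma$ and $\|u\|_{T^p(X)}=\|\Aa u\|_{L^p}$ is finite. It belongs to $T^\infty(X)$ if each map $x\mapsto1_{\Gamma^r(x)}u$ is strongly measurable into $\gamma$ and
\[
\|u\|_{T^\infty(X)}=\sup_B\Big(\fint_B(\Aa^{r_B}u)^2\D\mu\Big)^{1/2}<\infty .
\]
\end{def*}

Write $\gamma_K=\{u\in\gamma:u=1_Ku\}$, and fix a ball $B_K$ with $K\subset T(B_K)$. The next lemma is proved in the Appendix.

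\begin{lemma}\label{basic}
Let $1\le q\le\infty$.
\begin{itemize}
\item[(i)] If $u\in\gamma_K$, then $\Aa u$ is lower semicontinuous and $\Aa u\le\|u\|_\gamma1_{B_K}$.
\item[(ii)] The inclusion $\gamma_K\to T^q(X)$ and the map $T^q(X)\to\gamma_K$, $u\mapsto1_Ku$, are bounded.
\item[(iii)] $T^q(X)$ is complete. If $q<\infty$ and $u\in T^q(X)$, then $1_{K_j}u\to u$ in $T^q(X)$.
\end{itemize}
\end{lemma}

By (ii), all tent spaces embed continuously in the Hausdorff space of operators with the seminorms $\|1_Ku\|_\gamma$. Any two of them therefore form a Banach couple.

\subsection*{Cone covering property}
In the rest of this section we assume the following condition from \cite{Kem16}. It holds in $\mathbb R^n$ by \cite{Kem14}.

\begin{cone*}
There are $\sigma\in(0,1)$ and $N_0\ge1$ such that, for every bounded open $E\subset M$ and every $x\in E$, the set $\Gamma(x)\setminus T(E^*)$ is covered by at most $N_0$ cones with vertices in $M\setminus E$. Here $E^*=\{\Mm1_E>\sigma\}$.
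\end{cone*}

\subsection*{The weight}
Fix $1<p<\infty$ and $u\in\gamma_K$ with $\|u\|_{T^p(X)}=1$. No implicit constant in this subsection depends on $u$ or $K$. Define
\[
g=\Mm(\Aa u),\qquad w(y,t)=\inf_{z\in B(y,t)}g(z).
\]
The maximal theorem and the definitions give
\begin{equation}\label{w}
\|g\|_{L^p}\lesssim1,\qquad w\le g(x)\ \text{ on }\Gamma(x),\qquad w\ge\fint_B\Aa u\D\mu\ \text{ on }T(B),
\end{equation}
for all points $x$ and balls $B$. Each set $\{w<\lambda\}$ is a union of open cones, so $w$ is measurable. On $K$ we have $0<\fint_{B_K}\Aa u\D\mu\le w\le\|u\|_\gamma$. Hence every complex power of $w$ is a bounded multiplier on $\gamma_K$.

\begin{lemma}\label{truncation}
For all $\lambda>0$ and $x\in M$ we have $\Aa(1_{\{w<\lambda\}}u)(x)\le N_0\lambda/\sigma$.
\end{lemma}

\begin{proof}
The set $E=\{\Aa u>\lambda/\sigma\}$ is bounded and open, and the claim is clear for $x\notin E$. Since $g\ge(\lambda/\sigma)\Mm1_E>\lambda$ on $E^*$, we have $w\ge\lambda$ on $T(E^*)$. So for $x\in E$ the set $\Gamma(x)\cap\{w<\lambda\}$ is covered by at most $N_0$ cones $\Gamma(x_i)$ with $\Aa u(x_i)\le\lambda/\sigma$. Now apply \eqref{ideal}.
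\end{proof}

\begin{prop}\label{three}
Let $1\le q\le\infty$. Then
\begin{itemize}
\item[(a)] $\|w^{p/q-1}u\|_{T^q(X)}\lesssim1$,
\item[(b)] $\|w^{p-p/q}v\|_{T^1(X)}\lesssim\|v\|_{T^q(X)}$ for all $v\in\gamma_K$,
\item[(c)] $\|w^{p-1}u\|_{T^1(X)}\gtrsim1$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $u_k=1_{\{2^k\le w<2^{k+1}\}}u$ for $k\in\mathbb Z$. Only finitely many of these are non-zero. By Lemma \ref{truncation}, $\Aa u_k\lesssim\min(2^k,\Aa u)$. By \eqref{w}, $\Aa u_k(x)=0$ unless $2^k\le g(x)$. For $q<\infty$, \eqref{ideal} therefore gives
\[
\Aa(w^{p/q-1}u)(x)\lesssim\sum_{2^k\le g(x)}2^{k(p/q-1)}2^k\lesssim g(x)^{p/q},
\]
and $\|g^{p/q}\|_{L^q}\lesssim1$.

For $q=\infty$, take a ball $B$ and put $\tau=\fint_{3B}\Aa u\D\mu$. We may assume $\tau>0$, since otherwise $\Aa(w^{-1}u)=0$ almost everywhere on $B$. If $x\in B$, then $\Gamma^{r_B}(x)\subset T(3B)$, and $w\ge\tau$ there. Thus
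\[
\Aa^{r_B}(w^{-1}u)(x)\lesssim\sum_{2^{k+1}>\tau}2^{-k}\big(2^k\Aa u(x)\big)^{1/2}\lesssim\Big(\frac{\Aa u(x)}{\tau}\Big)^{1/2}.
\]
The square of the right side has average at most $\mu(3B)/\mu(B)\lesssim1$ over $B$.

(b) For $q<\infty$, \eqref{w} gives $\Aa(w^{p-p/q}v)\le g^{p/q'}\Aa v$, and H\"older's inequality applies.

For $q=\infty$ we use the classical argument for Carleson's embedding. Let $O\subset M$ be open. The balls $B(y,t)$ with $(y,t)\in K\cap T(O)$ have bounded radii. By the basic covering lemma \cite[Theorem 1.2]{Hei}, there are disjoint balls $B_j$ among them such that each $B(y,t)$ meets some $B_j$ with $t\le2r_{B_j}$, and so lies in $5B_j$. The $B_j$ are finite in number, since they lie in $B_K$ and their radii are bounded below. By \eqref{ideal},
\[
\Aa(1_{T(O)}v)\le\sum_j1_{5B_j}\Aa^{5r_{B_j}}v .
\]
Integrating, we get
\[
\|1_{T(O)}v\|_{T^1(X)}\le\sum_j\mu(5B_j)\|v\|_{T^\infty(X)}\lesssim\mu(O)\|v\|_{T^\infty(X)}.
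\]
Now $\{w>2^k\}\subset T(\{g>2^k\})$, so
\[
\|w^pv\|_{T^1(X)}\lesssim\sum_k2^{kp}\mu(\{g>2^k\})\,\|v\|_{T^\infty(X)}\lesssim\|v\|_{T^\infty(X)} .
\]

(c) For every $\lambda>0$ we have $1\le(w/\lambda)^{p-1}+(w/\lambda)^{-1/2}$ on $K$. At a point $x$ with $\Aa u(x)>0$, take $\lambda=\varepsilon\Aa u(x)$ and use \eqref{ideal}. This gives
\[
(\Aa u)^p\le\varepsilon^{1-p}\Aa(w^{p-1}u)+\varepsilon^{1/2}(\Aa u)^{p-1/2}\Aa(w^{-1/2}u).
\]
Integration and H\"older's inequality yield
\[
1\le\varepsilon^{1-p}\|w^{p-1}u\|_{T^1(X)}+\varepsilon^{1/2}\|w^{-1/2}u\|_{T^{2p}(X)} .
\]
By (a) with $q=2p$, the last term is at most $1/2$ when $\varepsilon$ is a small enough constant.
\end{proof}

\subsection*{Interpolation}

\begin{theorem}\label{interpolation}
Let $X$ be any Banach space and let $M$ have the cone covering property. If $1\le p_0\le p_1\le\infty$ and $0<\theta<1$, then, with equivalent norms,
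\[
[T^{p_0}(X),T^{p_1}(X)]_\theta=T^p(X),\qquad\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}.
\]
\end{theorem}

\begin{proof}
We may assume $p_0<p_1$, so that $p_0<\infty$ and $1<p<\infty$. Denote the interpolation space by $Z$. By Lemma \ref{basic}, the union of the spaces $\gamma_K$ is dense in $T^p(X)$. It is also dense in $Z$, because every $v\in T^{p_0}(X)\cap T^{p_1}(X)$ satisfies
\[
\|v-1_{K_j}v\|_Z\le\|v-1_{K_j}v\|_{T^{p_0}(X)}^{1-\theta}\|v\|_{T^{p_1}(X)}^\theta\to0 .
\]
It therefore suffices to show that $\|u\|_Z\eqsim1$ whenever $u\in\gamma_K$ and $\|u\|_{T^p(X)}=1$.

Let $w$ be the weight of $u$, and put $\upsilon(\zeta)=(1-\zeta)p/p_0+\zeta p/p_1$. Then $\upsilon(\theta)=1$ and $\operatorname{Re}\upsilon(j+is)=p/p_j$. Since $\log w$ is bounded on $K$, the maps $\zeta\mapsto w^{\pm\upsilon(\zeta)}$ are entire with values in $L^\infty(K)$ and bounded on $\overline S$.

The function $\zeta\mapsto w^{\upsilon(\zeta)-1}u$ is thus admissible, and its value at $\theta$ is $u$. By \eqref{ideal} and Proposition \ref{three}(a), its norm is $\lesssim1$. Hence $\|u\|_Z\lesssim1$.

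Conversely, let $\Upsilon$ be any admissible function with $\Upsilon(\theta)=u$, and set
\[
G(\zeta)=w^{p-\upsilon(\zeta)}1_K\Upsilon(\zeta).
\]
By Lemma \ref{basic}(ii), $G$ is a bounded continuous $T^1(X)$-valued function on $\overline S$, analytic in $S$. By \eqref{ideal} and Proposition \ref{three}(b), $\|G(j+is)\|_{T^1(X)}\lesssim\|\Upsilon\|$ for $j=0,1$. Proposition \ref{three}(c) and the three lines theorem now give
\[
1\lesssim\|w^{p-1}u\|_{T^1(X)}=\|G(\theta)\|_{T^1(X)}\lesssim\|\Upsilon\| .
\]
Hence $\|u\|_Z\gtrsim1$.
\end{proof}

\begin{remark}
This completes the proof of Main result 1. The cone covering property was used only to prove Proposition \ref{three}(a).
\end{remark}

\section{Hardy spaces}\label{hardy}

From now on $X$ has UMD, and \emph{the cone covering property is not assumed}. For $\alpha\ge1$ let $\Gamma_\alpha(x)=\{(y,t):d(x,y)<\alpha t\}$ and $\Aa_\alpha u(x)=\|1_{\Gamma_\alpha(x)}u\|_\gamma$. We use four standard results.
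\begin{itemize}
\item \emph{Khintchine--Kahane inequality} \cite{HNVW}. If $W$ is the Gaussian stochastic integral on $H\otimes X$, then $\|u\|_\gamma^q\eqsim\E\|Wu\|^q$ for $1\le q<\infty$.
\item \emph{Covariance domination} \cite[Proposition 2.1]{HNP}. If $u,v\in H\otimes X$ and $\|\langle v,\xi^*\rangle\|_H\le\|\langle u,\xi^*\rangle\|_H$ for all $\xi^*\in X^*$, then $\|v\|_\gamma\le\|u\|_\gamma$.
\item \emph{Adjacent dyadic systems} \cite{HK}. There are finitely many dyadic systems on $M$ such that each ball $B$ lies in a cube $Q$ of one of them with $\mu(Q)\lesssim\mu(B)$.
\item \emph{Stein's inequality}, in the form due to Bourgain; see \cite[Lemma 3.1]{HNP}. For $1<q<\infty$, finitely many cubes $Q$ of one system and independent random signs $\varepsilon_Q$,
\[
\E\Big\|\sum_Q\varepsilon_Q1_Q\fint_Qf_Q\D\mu\Big\|_{L^q(M;X)}^q\lesssim\E\Big\|\sum_Q\varepsilon_Qf_Q\Big\|_{L^q(M;X)}^q .
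\]
\end{itemize}

\subsection*{Averages and change of aperture}
For a bounded measurable $h\ge0$ on $M$, write $\bar h(y,t)=\fint_{B(y,t)}h\D\mu$. The next lemma is a special case of the boundedness of the averaging operators used in \cite{HNP,Kem16}. We include its proof.

\begin{lemma}\label{stein}
If $1<q<\infty$ and $u\in\gamma_K$, then $\|\Aa_\alpha(\bar hu)\|_{L^q}\lesssim\alpha^n\|h\Aa u\|_{L^q}$.
\end{lemma}

\begin{proof}
Enumerate the cubes of the adjacent systems. Assign to $(y,t)$ the first cube $Q\supset B(y,\alpha t)$ with $\mu(Q)\le C\alpha^nV(y,t)$, where $C$ is a large enough constant. Let $R_Q$ be the Borel set of points assigned to $Q$. By the triangle inequality, \eqref{conv} and density, we may assume that $u\in H\otimes X$ is supported in finitely many sets $R_Q$, with all $Q$ in one system.

The random functions $f_Q(z)=h(z)W(1_{\Gamma(z)\cap R_Q}u)$ are independent and symmetric, and their sum is $h(z)W(1_{\Gamma(z)}u)$. By Fubini's theorem,
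\[
\sum_Q1_Q(x)\fint_Qf_Q\D\mu=W(m_x\bar hu),\qquad m_x=\sum_Q1_Q(x)1_{R_Q}\frac V{\mu(Q)} .
\]
The Stein and Khintchine--Kahane inequalities give $\int_M\|m_x\bar hu\|_\gamma^q\D\mu(x)\lesssim\|h\Aa u\|_{L^q}^q$. Since $m_x\gtrsim\alpha^{-n}1_{\Gamma_\alpha(x)}$ on the sets $R_Q$, the claim follows from \eqref{ideal}.
\end{proof}

\begin{prop}\label{umd}
For $X$ with UMD, Theorem \ref{interpolation} holds without the cone covering property.
\end{prop}

\begin{proof}
Only Proposition \ref{three}(a) needs a new proof. For $q\le p$ it follows from \eqref{w} and H\"older's inequality, since $\Aa(w^{p/q-1}u)\le g^{p/q-1}\Aa u$.

For $q>p$ put $a=1-p/q$ and $h=(\Aa u+\inf_Kw)^{-a}$. Jensen's inequality and \eqref{w} give $\bar h\ge(2w)^{-a}$ on $K$, and clearly $h\Aa u\le(\Aa u)^{p/q}$. If $q<\infty$, Lemma \ref{stein} with $\alpha=1$ proves (a). If $q=\infty$, apply the lemma with exponent $2$ to $1_{3B}h$, whose averages equal $\bar h$ on $T(3B)$:
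\[
\int_B\Aa^{r_B}(w^{-1}u)^2\D\mu\lesssim\int_{3B}(h\Aa u)^2\D\mu\le\mu(3B).\qedhere
\]
\end{proof}

\begin{prop}\label{aperture}
If $1\le p<\infty$, $\varepsilon>0$ and $u\in\gamma_K$, then $\|\Aa_\alpha u\|_{L^p}\lesssim_\varepsilon\alpha^{n+\varepsilon}\|\Aa u\|_{L^p}$.
\end{prop}

\begin{proof}
For $p>1$ take $h=1$ in Lemma \ref{stein}. For $p=1$ assume $\|\Aa u\|_{L^1}=1$, and choose $q>1$ with $2n/q'\le\varepsilon$. Let $\psi=\Aa u+\mu(B_K)^{-1}1_{B_K}$ and $h=1_{B_K}\psi^{-1/q'}$. Then $\|\psi\|_{L^1}=2$ and $\|h\Aa u\|_{L^q}\le1$. For $(y,t)\in K\cap\Gamma_\alpha(x)$, Jensen's inequality and doubling give
\[
\frac1{\bar h(y,t)}\le\Big(\fint_{B(y,t)}\psi^{1/2}\D\mu\Big)^{2/q'}\lesssim\big(\alpha^n\Mm(\psi^{1/2})(x)\big)^{2/q'} .
\]
By \eqref{ideal}, H\"older's inequality and Lemma \ref{stein},
\[
\|\Aa_\alpha u\|_{L^1}\lesssim\alpha^\varepsilon\|\Mm(\psi^{1/2})\|_{L^2}^{2/q'}\|\Aa_\alpha(\bar hu)\|_{L^q}\lesssim\alpha^{n+\varepsilon}.\qedhere
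\]
\end{proof}

\subsection*{Integral operators on tent spaces}
The passage from change of aperture to integral operators follows the scheme of \cite[Section 5]{HNP} and \cite[Theorem 8]{Kem16}. We write $T^2=L^2(M^+,\D\mu\D t/t)$ for the scalar tent space.

\begin{prop}\label{intop}
Let $k(t,s)$ be a strongly measurable family of operators on $L^2(M)$. Suppose that, for all measurable $E,E'\subset M$,
\begin{equation}\label{od}
\|1_{E'}k(t,s)1_E\|\le\min\Big(\frac{t^a}{s^a},\frac{s^b}{t^b}\Big)\Big(1+\frac{d(E,E')}{\max(t,s)}\Big)^{-c},
\end{equation}
where $a>n/2$, $b>n$ and $c>3n/2$. Then $Uu(\cdot,t)=\int_0^\infty k(t,s)u(\cdot,s)\D s/s$ satisfies $\|Uu\|_{T^p(X)}\lesssim\|u\|_{T^p(X)}$ for $1\le p<\infty$ and $u\in(T^2\otimes X)\cap T^p(X)$.
\end{prop}

\begin{proof}
By Young's inequality, $U$ is bounded on $T^2$. By Lemma \ref{basic}(iii) we may therefore assume that $u$ has compact support. Fix $x\in M$ and $n<\delta<\min(b,c-n/2)$. Let $D_0=\Gamma(x)$, and $D_j=\Gamma_{2^j}(x)\setminus\Gamma_{2^{j-1}}(x)$ for $j\ge1$. For a scalar $f\in L^2_c(M^+)$ put
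\[
f_j=1_{D_j}f,\qquad F_j(s)=\|V(\cdot,s)^{-1/2}f_j(\cdot,s)\|_{L^2},\qquad\rho=\max\Big(1,\frac{2^js}{\max(t,s)}\Big).
\]
Let $E=\{y:(y,s)\in D_j\}$. Then $1+d(E,B(x,t))/\max(t,s)\ge\rho/2$. For $y\in E$ we also have
\[
V(y,s)\le V(x,2^{j+1}s)\lesssim\max(1,s/t)^n\rho^nV(x,t).
\]
Since $\rho^{n/2-c}\le\rho^{-\delta}\le2^{-j\delta}\max(1,t/s)^\delta$, estimate \eqref{od} yields
\[
V(x,t)^{-1/2}\|1_{B(x,t)}k(t,s)f_j(\cdot,s)\|_{L^2}\lesssim2^{-j\delta}\min\big((t/s)^{a-n/2},(s/t)^{b-\delta}\big)F_j(s).
\]
On $\Gamma(x)$ we have $V(y,t)\eqsim V(x,t)$. So Minkowski's and Young's inequalities for the measure $\textup{d}s/s$ give $\Aa(Uf_j)(x)\lesssim2^{-j\delta}\Aa_{2^j}f(x)$. Take $f=\langle u,\xi^*\rangle$, use covariance domination and sum over $j$:
\[
\Aa(Uu)(x)\lesssim\sum_{j\ge0}2^{-j\delta}\Aa_{2^j}u(x).
\]
Proposition \ref{aperture} with $\varepsilon<\delta-n$ finishes the proof.
\end{proof}

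\subsection*{Functional calculus and interpolation}
Let $L$ be a non-negative self-adjoint operator on $L^2(M)$ with $\|1_{E'}e^{-tL}1_E\|\lesssim\exp(-d(E,E')^2/Ct)$. This estimate implies finite propagation speed \cite[Theorem 3.4]{CS}: there is a $\kappa>0$ such that $1_{E'}\cos(\tau\sqrt L)1_E=0$ for $0<\tau<\kappa\,d(E,E')$.

For an integer $N\ge1$ let $Q_Nf(\cdot,t)=(t^2L)^Ne^{-t^2L}f$. By the spectral theorem, $Q_N$ is bounded from $\overline{\ran(L)}$ to $T^2$, and $c_NQ_N^*Q_N=I$ for some $c_N>0$. The Hardy space $H^p_{L,N}(X)$ is the completion, in the norm $\|Q_Nf\|_{T^p(X)}$, of those $f\in\overline{\ran(L)}\otimes X$ for which this norm is finite. As in \cite{Kem16}, we identify it through $Q_N$ with a closed subspace of $T^p(X)$.

\begin{theorem}\label{hardythm}
Let $N,N'>n/2$ and $1\le p<\infty$. If $\phi$ is bounded and holomorphic in a sector about $(0,\infty)$, then
\[
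\|\phi(L)f\|_{H^p_{L,N}(X)}\lesssim\|\phi\|_\infty\|f\|_{H^p_{L,N'}(X)},\qquad f\in\overline{\ran(L)}\otimes X .
\]
In particular, $H^p_L(X)=H^p_{L,N}(X)$ does not depend on $N>n/2$. Moreover, for $1\le p_0\le p_1<\infty$ and $1/p=(1-\theta)/p_0+\theta/p_1$,
\[
[H^{p_0}_L(X),H^{p_1}_L(X)]_\theta=H^p_L(X).
\]
\end{theorem}

\begin{proof}
Put $\ell=N+N'$ and $r^2=t^2+s^2$. The operator $U=Q_N\phi(L)Q_{N'}^*$ has the kernel
\[
k(t,s)=(t/r)^{2N}(s/r)^{2N'}F(r\sqrt L),\qquad F(\lambda)=\phi(\lambda^2/r^2)\lambda^{2\ell}e^{-\lambda^2}.
\]
We estimate it by the wave equation method of \cite{CGT}. The function $F$ is even on $\mathbb R$. For $\xi>0$, rotate the ray of integration in $\int_0^\infty F(\lambda)e^{\pm i\lambda\xi}\D\lambda$ through a small fixed angle $\pm\eta$. This gives
\[
|\widehat F(\xi)|\lesssim\|\phi\|_\infty\int_0^\infty\lambda^{2\ell}e^{-\lambda^2\cos2\eta-\lambda\xi\sin\eta}\D\lambda\lesssim\|\phi\|_\infty(1+\xi)^{-2\ell-1}.
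\]
Since $F(r\sqrt L)=\frac1\pi\int_0^\infty\widehat F(\xi)\cos(r\xi\sqrt L)\D\xi$, finite propagation speed yields
\[
\|1_{E'}F(r\sqrt L)1_E\|\lesssim\|\phi\|_\infty\big(1+d(E,E')/r\big)^{-2\ell}.
\]
So, up to a factor $\lesssim\|\phi\|_\infty$, the kernel satisfies \eqref{od} with $a=2N$, $b=2N'$ and $c=2\ell$. As $Q_N\phi(L)f=c_{N'}UQ_{N'}f$, the first claim follows from Proposition \ref{intop}.

Taking $\phi=1$ and $N'=N$, we see that $P=c_NQ_NQ_N^*$ extends boundedly to each $T^p(X)$ with $1\le p<\infty$. The extensions are consistent, since $L^2_c(M^+)\otimes X$ is dense in the intersection of any two of these spaces. The operator $P$ maps this dense subspace into $H^p_L(X)$ and fixes every $Q_Nf$. Hence it projects $T^p(X)$ onto $H^p_L(X)$. Interpolation commutes with a common bounded projection, so Proposition \ref{umd} gives the last claim.
\end{proof}

\appendix
\section{Completeness and compactly supported elements}

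The arguments below are standard; compare \cite[Appendix A]{Kem16}.

\begin{proof}[Proof of Lemma \ref{basic}]
(i) The bound follows from \eqref{ideal}, because $\Gamma(x)$ misses $K$ when $x\notin B_K$. If $x_j\to x$, then $1_{\Gamma(x_j)\cap\Gamma(x)}\to1_{\Gamma(x)}$ pointwise. So \eqref{conv} and \eqref{ideal} give $\Aa u(x)\le\liminf_j\Aa u(x_j)$.

(ii) For $h\in H$, the map $x\mapsto1_{\Gamma(x)}h$ is weakly measurable by Fubini's theorem. It is then strongly measurable, as $H$ is separable. By density, $x\mapsto1_{\Gamma(x)}u$ is strongly measurable for every $u\in\gamma$, and the same holds for truncated cones. The inclusion is now bounded by (i).

For the second map, choose $\delta,R>0$ with $K\subset M\times[\delta,R)$. Split $K$ into finitely many Borel sets $A_i\subset B_i\times[\delta,R)$, where the $B_i$ are balls of radius $\delta/2$. Then $A_i\subset\Gamma^R(x)$ for all $x\in B_i$. Hence $1_{A_i}u\in\gamma$ and
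\[
\|1_{A_i}u\|_\gamma\le\fint_{B_i}\Aa^Ru\D\mu\lesssim_K\|u\|_{T^q(X)} .
\]
For $q=\infty$ the last step uses the concentric ball of radius $R$.

(iii) Let $(u_k)$ be a Cauchy sequence in $T^q(X)$. By (ii) there is an operator $u$ with $1_Ku_k\to1_Ku$ in $\gamma$ for every $K$. If $q<\infty$, the functions $x\mapsto1_{\Gamma(x)}u_k$ converge in $L^q(M;\gamma)$. Passing to an almost everywhere convergent subsequence and multiplying by $1_{K_j}$, we identify the limit as $x\mapsto1_{\Gamma(x)}u$. Thus $u_k\to u$ in $T^q(X)$. If $q=\infty$, the same argument applies to $x\mapsto1_{\Gamma^{r_B}(x)}u_k$ in $L^2(B,\mu/\mu(B);\gamma)$, where the sequence is Cauchy uniformly in $B$. The last assertion follows from \eqref{conv} and dominated convergence.
\end{proof}

\end{document}
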